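\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,tikz-cd}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{mainproof}[theorem]{Proof of Theorem~\ref{th:main}}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ib}{\mathbb{I}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cp}[1]{\mathbin{\widehat{#1}}}

\title{A short proof of the existence theorem\\ for weak model structures}
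\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Henry's existence theorem says that two weak factorization systems compatible with a tensor product, an enrichment or a cylinder functor form a weak model category. We prove it constructively, under a weaker hypothesis on the interval, by reading off both the cylinder axiom and the path object axiom from a single homotopy. Neither weak equivalences nor the homotopy category are used. Combined with an explicit pairing of cells, the same argument also shortens the passage from simplicial to semi-simplicial weak model structures.
\end{abstract}

\tableofcontents

\section{Introduction and preliminaries}

\subsection{Introduction}

Weak model categories were introduced by S.~Henry in \cite{H} as a setting for homotopy theory in which examples can be built without choice or excluded middle. Here is the definition, in the case that we need.

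\begin{definition}\label{def:wms}
Let $\Ccal$ be a complete and cocomplete category with two classes of maps, \emph{cofibrations} and \emph{fibrations}. Both contain the isomorphisms and are closed under composition; the first is closed under pushout and the second under pullback. A cofibration is \emph{acyclic} if it lifts against all fibrations between fibrant objects, and a fibration is \emph{acyclic} if it lifts against all cofibrations between cofibrant objects. These data form a \emph{weak model structure} if, for each map $f\colon X\to Y$ with $X$ cofibrant and $Y$ fibrant:
\begin{itemize}
\item \emph{Factorization.} The map $f$ is a cofibration followed by an acyclic fibration, and also an acyclic cofibration followed by a fibration.
\item \emph{Cylinder.} If $f$ is a cofibration, the codiagonal $Y\sqcup_XY\to Y$ factors through a cofibration $Y\sqcup_XY\to M$ whose first leg $Y\to M$ is acyclic.
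\item \emph{Path object.} If $f$ is a fibration, the diagonal $X\to X\times_YX$ factors through a fibration $P\to X\times_YX$ whose first leg $P\to X$ is acyclic.
\end{itemize}
\end{definition}

For a class of maps $I$, an \emph{$I$-fibration} is a map with the right lifting property against $I$, and an \emph{$I$-cofibration} is a map with the left lifting property against all $I$-fibrations. In a category equipped with two classes $I$ and $J$, the words \emph{cofibration}, \emph{fibration} and \emph{anodyne} mean $I$-cofibration, $J$-fibration and $J$-cofibration. We write $\cp\odot$ for the corner-product (or pushout-product) of a bifunctor $\odot$. All the main examples of \cite{H} are obtained from the following result.

\begin{theorem}[{\cite[Theorem 3.2]{H}}]\label{th:main}
Let $\Acal$ and $\Ccal$ be complete and cocomplete categories, equipped with classes of maps $I_\Acal,J_\Acal$ and $I,J$ respectively. Let $\odot\colon\Acal\times\Ccal\to\Ccal$ have a right adjoint in each variable. Suppose that:
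\begin{enumerate}[label=(\roman*)]
\item The classes $I$ and $J$ generate weak factorization systems, and the maps in $J$ and $J_\Acal$ are cofibrations.
\item The maps in $I_\Acal\cp\odot I$ are cofibrations.
\item The maps in $I_\Acal\cp\odot J$ and $J_\Acal\cp\odot I$ lift against all fibrations between fibrant objects.
\item There is a cofibrant object $\Ib$ of $\Acal$ with $\Ib\odot-\cong\id_\Ccal$.
\item There is a commutative square in $\Acal$
\[
\begin{tikzcd}
\Ib\sqcup\Ib \ar[r,hook,"{(e_0,e_1)}"] \ar[d,"\nabla"'] & E \ar[d]\\
\Ib \ar[r,hook] & D
\end{tikzcd}
\]
where $(e_0,e_1)$ is a cofibration, and $e_0$ and $\Ib\to D$ are acyclic cofibrations.
\end{enumerate}
Then the cofibrations and fibrations of $\Ccal$ form a weak model structure.
\end{theorem}

The proof in \cite{H} establishes five compatibility properties of $\odot$ and then builds a relative cylinder as a pushout. For the path object axiom it appeals to a criterion \cite[Proposition 2.3.5]{H} that rests on the construction of the homotopy category, noting that a second, dual construction would also work. The theorem is restated in \cite[Theorem 6.10]{H2}.

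We construct neither cylinders nor path objects from the interval. Any factorization of the codiagonal or of the diagonal of the appropriate type will do, because in both cases we obtain a cofibration $s$ and a fibration $r$ with $rs=\id$. One homotopy then shows that $s$ and $r$ are both acyclic (Proposition~\ref{prop:key}).

This is a form of the deformation retract argument, which goes back to Quillen \cite{Q}. The closest versions we know are those of Olschok \cite[Section 3]{O}, Sattler \cite{S2}, Cavallo and Sattler \cite[Section 3]{CS}, and Barton \cite[Section 3.7]{B}. In its usual form the argument requires the homotopy to be constant on the retract. Theorem~\ref{th:main} provides no contraction $E\to\Ib$, and so no natural constant homotopies. Our observation is that any homotopy of the retract ending at the identity serves equally well. The resulting proof also covers the variants of the theorem given in \cite{H} (Remark~\ref{rk:variants}).

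We then apply Proposition~\ref{prop:key} to the transfer of weak model structures to semi-simplicial sets \cite[Theorem 5.5.6]{H}. Its combinatorial core is the fact that freely adding degeneracies is anodyne. This is proved in \cite{H} by an induction on dimension with two lemmas on cones; the plain and marked cases were treated independently by Sattler \cite{S1}. We keep Henry's idea of adding a cone point and retracting it. By adding one at every vertex, we can replace the induction by a direct pairing of cells, in the manner of Forman \cite{F} and Moss \cite{M}.

\subsection{Overview of the paper}

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{th:main}. It uses only the definitions above and transposition along adjunctions. Section~\ref{sec:semi} treats the semi-simplicial transfer and is not needed for Theorem~\ref{th:main}. There, as in \cite{H}, the corner-product condition for \emph{simplicial} sets is an input, and we do not reprove it.

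\subsection{Logical framework}

We follow the conventions of \cite{H}: a lifting property or a factorization is an operation that produces the required maps. Section~\ref{sec:main} only composes finitely many such operations. Section~\ref{sec:semi} also uses sequential colimits and the small object argument for maps between finite objects (see \cite{G} and \cite[Appendix C]{H}). All its case distinctions are decidable.

\section{The existence theorem}\label{sec:main}

\subsection{Objects of lifting problems}

\begin{assumption}\label{ass:main}
In this section we keep conditions (i)--(iv) of Theorem~\ref{th:main} and replace (v) by:
\begin{itemize}
\item[(v$'$)] There is a cofibration $(e_0,e_1)\colon Z\sqcup\Ib\to E$ in $\Acal$ such that $e_0$ is acyclic and every map from $\Ib$ to a fibrant object extends along $e_1$.
\end{itemize}
Condition (v) implies (v$'$) with $Z=\Ib$: extend the given map along $\Ib\to D$, then precompose with $E\to D$.
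\end{assumption}

\begin{notation}
Let $[K,-]\colon\Ccal\to\Acal$ be right adjoint to $-\odot K$. Given $x\colon T\to[K,X]$ and maps $u\colon K'\to K$ and $v\colon X\to X'$, we write $vxu$ for the composite of $x$ with $[u,v]$. By (iv), maps $\Ib\to[K,X]$ are the same as maps $K\to X$, and for these the notation is ordinary composition. If $T=E$, we write $x_0$ and $x_1$ for the restrictions of $x$ along $e_0$ and $e_1$.

For $k\colon K\to L$ and $f\colon X\to Y$, put
\[
\Sq(k,f)=[K,X]\times_{[K,Y]}[L,Y],\qquad
\langle k,f\rangle\colon[L,X]\to\Sq(k,f),\quad z\mapsto(zk,fz).
\]
A map $\Ib\to\Sq(k,f)$ is a lifting problem of $k$ against $f$, and its solutions are its lifts through $\langle k,f\rangle$.
\end{notation}

\begin{lemma}\label{lem:sq}
Let $k\colon K\to L$ be a cofibration between cofibrant objects and $f\colon X\to Y$ a fibration between fibrant objects. Then $\langle k,f\rangle$ is a fibration between fibrant objects, and $[K,X]$ is fibrant. If $k$ is anodyne or $f$ is an $I$-fibration, then $\langle k,f\rangle$ is an $I_\Acal$-fibration.
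\end{lemma}

\begin{proof}
Write $\pitchfork$ for the lifting relation. For a map $a$ of $\Acal$, the two adjunctions give the usual equivalences \cite[Appendix]{JT}
\[
a\pitchfork\langle k,f\rangle\iff (a\cp\odot k)\pitchfork f\iff k\pitchfork\langle a\backslash f\rangle,
\]
where $\langle a\backslash f\rangle$ is the corner map formed with the other right adjoint. So, for fixed $a$ and $f$, if these conditions hold for all $k$ in $I$ (resp.\ $J$), they hold for all cofibrations (resp.\ anodyne maps) $k$. With (ii) and (iii), this shows that $\langle k,f\rangle$ is a fibration, and proves the last assertion.

In particular $\langle 0\to K,X\to1\rangle$ and $\langle k,Y\to1\rangle$ are fibrations. These are the maps $[K,X]\to1$ and $[L,Y]\to[K,Y]$. The projection $\Sq(k,f)\to[K,X]$ is a pullback of the latter, so $\Sq(k,f)$ is fibrant.
\end{proof}

\subsection{One homotopy for both axioms}

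\begin{prop}\label{prop:key}
Let $A$ be fibrant and cofibrant, and let $s\colon A\to B$ be a cofibration and $r\colon B\to A$ a fibration with $rs=\id_A$. If $s$ is anodyne or $r$ is an $I$-fibration, then $s$ and $r$ are both acyclic.
\end{prop}

\begin{proof}
The object $B$ is also fibrant and cofibrant. Since $[A,A]$ is fibrant, (v$'$) gives $\ell\colon E\to[A,A]$ with $\ell_1=\id_A$. The square
\[
\begin{tikzcd}[column sep=huge]
Z\sqcup\Ib \ar[r,"{(s\ell_0r,\ \id_B)}"] \ar[d,hook] & {[B,B]} \ar[d,"{\langle s,r\rangle}"]\\
E \ar[r,"{(s\ell,\ \ell r)}"'] \ar[ur,dotted,"h"] & \Sq(s,r)
\end{tikzcd}
\]
is well defined and commutes because $rs=\id_A$. Its right side is an $I_\Acal$-fibration by Lemma~\ref{lem:sq}, so there is a filler $h$. Thus
\[
hs=s\ell,\qquad rh=\ell r,\qquad h_0=s\ell_0r,\qquad h_1=\id_B.
\]

Let $(u,v)$ be a lifting problem of $s$ against a fibration $f$ between fibrant objects. As $fu\ell=vs\ell=vhs$, we have a map $(u\ell,vh)\colon E\to\Sq(s,f)$. Along $e_1$ it restricts to $(u,v)$. Along $e_0$ it restricts to $(u\ell_0,vs\ell_0r)$, which is the image of $u\ell_0r$ under $\langle s,f\rangle$. Now $e_0$ is acyclic and $\langle s,f\rangle$ is a fibration between fibrant objects, so the whole map lifts through $\langle s,f\rangle$. The restriction of this lift along $e_1$ solves $(u,v)$. Hence $s$ is acyclic.

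Likewise, let $(u,v)$ be a lifting problem of a cofibration $k$ between cofibrant objects against $r$. As $rhu=\ell ru=\ell vk$, we have a map $(hu,\ell v)\colon E\to\Sq(k,r)$. It restricts to $(u,v)$ along $e_1$, and to the image of $s\ell_0v$ under $\langle k,r\rangle$ along $e_0$. It therefore lifts in the same way, and $r$ is acyclic.
\end{proof}

\begin{mainproof}
By (i), anodyne maps are acyclic cofibrations and $I$-fibrations are acyclic fibrations. So the two weak factorization systems give the factorization axiom. Let $f\colon X\to Y$ have cofibrant domain and fibrant target.

If $f$ is a cofibration, then $Y$ is fibrant and cofibrant. Factor the codiagonal as a cofibration $Y\sqcup_XY\to M$ followed by an $I$-fibration $r$. The first leg $s\colon Y\to M$ is a cofibration with $rs=\id$, so it is acyclic by Proposition~\ref{prop:key}.

If $f$ is a fibration, then $X$ is fibrant and cofibrant. Factor the diagonal as an anodyne map $s$ followed by a fibration $P\to X\times_YX$. The first leg $r\colon P\to X$ is a fibration with $rs=\id$, so it is acyclic by Proposition~\ref{prop:key}.\qed
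\end{mainproof}

\begin{remark}\label{rk:variants}
Condition (v$'$) also holds for any cofibration $Z\sqcup\Ib\to E$ with two acyclic legs. This is the variant \cite[Remark 3.3]{H}, obtained there by composing a cospan with its reverse. The version for a left adjoint cylinder functor \cite[Theorem 3.5]{H} is the special case where $\Acal$ is the category of directed graphs, $Z=\Ib$ is the vertex, $E$ is the edge, $I_\Acal=\{\emptyset\to\Ib,\ (e_0,e_1)\}$ and $J_\Acal=\{e_0,e_1\}$.
\end{remark}

\section{Semi-simplicial versions}\label{sec:semi}

\subsection{The transfer theorem}

\begin{notation}
Fix $N\in\{0,1,\infty\}$. Let $\Scal_+$ be the category of semi-simplicial sets with a set of \emph{thin} cells of positive dimension, containing all cells of dimension greater than $N$. Maps preserve thin cells. Let $\Scal$ be the analogous category of simplicial sets, where degenerate cells must also be thin. The three values of $N$ give plain, marked and stratified objects.

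The forgetful functor $U\colon\Scal\to\Scal_+$ has a left adjoint $L$, which freely adds degeneracies; we write $\eta$ and $\varepsilon$ for the unit and counit. It also has a right adjoint $R$. The $n$-cells of $RY$ are the maps $UL\Delta_+[n]\to Y$, and the thin ones are those sending the top cell of $\Delta_+[n]$ to a thin cell. We give $\Scal$ its cartesian closed structure, and $\Scal_+$ the closed symmetric monoidal structure with $L(X\otimes Y)=LX\times LY$ and unit $\Delta_+[0]$.

Besides the cells of dimension greater than $N$, the thin cells of the standard objects are as follows. There are none in $\Delta_+[n]$, and there is only the top cell in $\Delta_+[n]_t$. In $\Delta^k_+[n]$ and its $k$-th horn $\Lambda^k_+[n]$, they are the faces containing $\{k-1,k,k+1\}\cap[n]$. In $\Delta^k_+[n]'$ we add those of the faces $\partial^{k\pm1}$ that exist, and in $\Delta^k_+[n]''$ we also add $\partial^k$.
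\end{notation}

\begin{assumption}\label{ass:semi}
Let $I$ consist of the maps $\partial\Delta_+[n]\to\Delta_+[n]$ for $n\geq0$ and $\Delta_+[n]\to\Delta_+[n]_t$ for $n\geq1$. Let $J$ be a set of cofibrations between finite objects of $\Scal_+$ that contains the \emph{horns} and the \emph{thinness extensions}
\[
\Lambda^k_+[n]\to\Delta^k_+[n]\quad(n\geq1),\qquad \Delta^k_+[n]'\to\Delta^k_+[n]''\quad(n\geq2).
\]
We equip $\Scal$ with the classes $LI$ and $LJ$, and assume the simplicial corner-product condition: the maps in $LJ\cp\times LI$ are acyclic cofibrations.
\end{assumption}

This last condition is the one on which the simplicial structures of \cite{H} are built; see \cite[Corollary 5.2.3, Proposition 5.3.10]{H} and \cite[Lemma 72]{V}. The generators used there have the required form, except for the Joyal--Lurie structure, which is dealt with in Remark~\ref{rk:JL}.

Following \cite[Section 2.4]{H}, an adjunction is a \emph{Quillen pair} if the left adjoint preserves cofibrations and the right adjoint preserves fibrations. It is a \emph{Quillen equivalence} if the left adjoint induces an equivalence of homotopy categories. These are the localizations of the categories of cofibrant objects at acyclic cofibrations.

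\begin{theorem}[{\cite[Theorem 5.5.6]{H}}]\label{th:semi}
The pairs $(I,J)$ and $(LI,LJ)$ define weak model structures on $\Scal_+$ and $\Scal$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item The cofibrations of $\Scal_+$ are the levelwise complemented monomorphisms. In particular all its objects are cofibrant.
\item The structure on $\Scal_+$ is monoidal: a corner-product of cofibrations is a cofibration, and is acyclic if either factor is.
\item Both $L\dashv U$ and $U\dashv R$ are Quillen equivalences.
\end{enumerate}
\end{theorem}

\begin{proof}
A complemented monomorphism is obtained by attaching the missing cells in order of dimension and then making some cells thin, so it is a cofibration. Conversely, every map factors as a complemented monomorphism followed by an $I$-fibration: attach fillers for all lifting problems against boundary inclusions, in order of dimension, and make thin the cells with thin image. So a cofibration is a retract of a complemented monomorphism, and hence is one. This proves (i). It follows that $I\cp\otimes I$ and $J\cp\otimes I$ consist of cofibrations, and hence so does $LI\cp\times LI=L(I\cp\otimes I)$.

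From now on we use Corollary~\ref{cor:U} below, whose proof depends only on (i). It says that $\eta$ is anodyne and that $U$ preserves cofibrations, anodyne maps and acyclic cofibrations.

\emph{Existence.} Let $k\colon X\to Y$ be in $J\cp\otimes I$. Then $Lk$ is acyclic by assumption, so $\eta_Yk=(ULk)\eta_X$ is acyclic. Given a lifting problem of $k$ against a fibration between fibrant objects, extend its bottom map along $\eta_Y$, solve the resulting problem for $\eta_Yk$, and restrict the solution to $Y$. This shows that $k$ is acyclic. The cofibration $\partial\Delta_+[1]\to\Delta_+[1]_t$ satisfies (v$'$), since both legs are horns, and so does its image under $L$. Thus Section~\ref{sec:main} applies to $(\Scal_+,\otimes)$ and to $(\Scal,\times)$, and gives both structures. Point (ii) follows from Lemma~\ref{lem:sq} by adjunction and symmetry.

\emph{Equivalence.} The functor $U$ preserves fibrations and $I$-fibrations by the choice of generators. With Corollary~\ref{cor:U}, this shows that both adjunctions are Quillen pairs, and that $L$ and $U$ induce functors between the homotopy categories. We show that these are mutually inverse. The unit is anodyne, so it remains to invert $\varepsilon_X$ for $X$ cofibrant. By naturality and fibrant replacement we may assume that $X$ is also fibrant.

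Factor $\varepsilon_X$ as an anodyne map $j\colon LUX\to P$ followed by a fibration $p$. The fibration $Up$ has the anodyne section $(Uj)\eta_{UX}$, so it is acyclic by Proposition~\ref{prop:key}. By adjunction $p$ is an $LI$-fibration, and so it has a section $t$. Factor $(\id,t)\colon P\sqcup X\to P$ as a cofibration $P\sqcup X\to M$ followed by an $LI$-fibration $q$. The legs $P\to M$ and $X\to M$ are cofibrations with retractions $q$ and $pq$, so they are acyclic by Proposition~\ref{prop:key}. Hence $q$ and $pq$ become invertible, and therefore so do $p$ and $\varepsilon_X=pj$.
\end{proof}

\begin{remark}\label{rk:JL}
For the Joyal--Lurie structure, $N=1$ and $J$ consists of the horns and one map $S$. Lifting against $S$ says that if the edges $02$ and $13$ of a $3$-cell are thin, then all its edges are thin. The only thinness extensions that are not isomorphisms are the three with $n=2$. In $\Scal$ they are pushouts of $LS$ along degeneracies, so adding them to $J$ changes nothing there. We check that in $\Scal_+$ it changes neither the fibrant objects nor the fibrations between them, so that Theorem~\ref{th:semi} applies. As these three maps are epimorphisms, it suffices to show that if a triangle $\sigma$ in a $J$-fibrant object has two thin edges, then its third edge is thin.

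Let $f,g,h$ be the edges $01,12,02$ of $\sigma$. Use two copies of $\sigma$ and one further triangle, obtained by filling an outer horn, to form a $3$-dimensional horn:
\[
\begin{array}{c|c|c|c}
\text{thin edges}&\text{copies of }\sigma&\text{further triangle}&\text{horn}\\ \hline
f,g&013,\ 023&012,\text{ with }01=02=f&\Lambda^0_+[3]\\
f,h&023,\ 123&012,\text{ with }02=12=f&\Lambda^2_+[3]\\
g,h&012,\ 013&123,\text{ with }12=13=g&\Lambda^1_+[3]
\end{array}
\]
In each case the filler has $\sigma$ as a face, and its edges $02$ and $13$ are thin. Lifting against $S$ finishes the argument.
\end{remark}

\subsection{Adding degeneracies is anodyne}

\begin{construction}
Consider two letters $\mathsf{o}$ and $*$. A \emph{word} is a string $\mathsf{o}^a$ with $a\geq1$, or $\mathsf{o}^a{*}$ with $a\geq0$. For $Y\in\Scal_+$, let $WY$ have as cells the tuples
\[
(y;w_0,\dots,w_n),\qquad y\in Y_n,\quad w_0,\dots,w_n\text{ words}.
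\]
The vertices of such a cell are its letters, read from left to right. To take a face, delete some letters, discard the words that have become empty, and replace $y$ by its face indexed by the remaining words. We identify $Y$ with the cells all of whose words are $\mathsf{o}$. The \emph{excess} of a cell is its number of letters minus its number of words. A cell is thin if it has positive excess, has dimension greater than $N$, or is a thin cell of $Y$.

The cells without $*$ form $ULY$, the lengths of the words being the sizes of the fibres of a degeneracy operator. Replacing each $*$ by $\mathsf{o}$ gives a retraction $WY\to ULY$, which is natural in $Y$ and fixes $Y$.
\end{construction}

\begin{prop}\label{prop:unit}
For each cofibration $X\to Y$ in $\Scal_+$, the map $ULX\sqcup_XY\to ULY$ is anodyne.
\end{prop}

\begin{proof}
This map is a retract of $WX\sqcup_XY\to WY$. The latter is the inclusion of $B=WX\cup Y$, with the thin cells induced from $WY$. We attach the cells outside $B$ in pairs.

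The \emph{leading word} of a cell not in $Y$ is its first word different from $\mathsf{o}$. Call the cell \emph{upper} if its leading word is $\mathsf{o}^a{*}$ with $a\geq1$, and \emph{lower} otherwise. To an upper cell $\sigma$ associate the face $\sigma^-=\partial^k\sigma$ obtained by changing its leading word as follows:
\[
\mathsf{o}{*}\ \mapsto\ {*},\qquad\qquad \mathsf{o}^a{*}\ \mapsto\ \mathsf{o}^a\quad(a\geq2).
\]
This is a bijection from upper to lower cells. It does not change $y$, so it pairs off the cells outside $B$. The \emph{rank} of a pair is $(d,m)$, where $d$ is the dimension of $\sigma$ and $m$ is the number of words after its leading word. Since $m<d$, the lexicographic order on ranks has type $\omega$.

Each face $\partial^j\sigma$ with $j\neq k$ lies in $B$ or in a pair of smaller rank. Indeed, it is an upper cell of dimension $d-1$, unless it is obtained by deleting $*$ from a leading word $\mathsf{o}{*}$. In that case it either lies in $Y$ or has its leading word further to the right, and then its pair has dimension at most $d$ and a smaller value of $m$.

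A face of $\sigma$ containing $\{k-1,k,k+1\}\cap[d]$ contains two letters of the leading word, so it is thin. Thus $\sigma$ is a map $\Delta^k_+[d]\to WY$ whose horn lies in the union of $B$ and the pairs of smaller rank. A pushout of the horn adds exactly $\sigma$ and $\sigma^-$.

It remains to make $\sigma^-$ thin when it has positive excess. In this case $\sigma$ has excess at least $2$, so $d\geq2$ and all its other faces of codimension one are thin. A pushout of $\Delta^k_+[d]'\to\Delta^k_+[d]''$ then makes $\sigma^-$ thin. Attaching all pairs of each rank in turn exhibits $B\to WY$ as anodyne.
\end{proof}

\begin{cor}\label{cor:U}
The unit $\eta_Y\colon Y\to ULY$ is anodyne for every $Y$. The functor $U$ preserves cofibrations, anodyne maps and acyclic cofibrations.
\end{cor}

\begin{proof}
For the first assertion take $X=\emptyset$ in Proposition~\ref{prop:unit}. For any cofibration $k\colon X\to Y$, the map $ULk$ is a pushout of $k$ followed by the anodyne map of that proposition. So $ULI$ consists of cofibrations and $ULJ$ of anodyne maps. By adjunction, $R$ sends $I$-fibrations to $LI$-fibrations and preserves fibrations, hence also fibrant objects. Transposing back gives the second assertion.
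\end{proof}

\end{document}
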